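\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\red}{\mathrm r}
\newcommand{\comp}{\mathrm c}
\newcommand{\wt}{\mathrm w}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\DMr}{\mathrm{DM}_{\mathrm r}}
\newcommand{\DMx}{\mathrm{DM}_{(\mathrm r)}}
\newcommand{\DTM}{\mathrm{DTM}}
\newcommand{\DTMr}{\mathrm{DTM}_{\mathrm r}}
\newcommand{\DTMx}{\mathrm{DTM}_{(\mathrm r)}}
\newcommand{\MTMr}{\mathrm{MTM}_{\mathrm r}}
\newcommand{\grMod}{\mathrm{grMod}_\Lambda}
\newcommand{\Mod}{\mathrm{Mod}}
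\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\Chb}{\mathrm{Ch}^{\mathrm b}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\DD}{\mathbb D}
\newcommand{\A}{\mathbf A}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Reduced Stratified Tate Motives Without Tilting Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Eberhardt and Scholbach that reduced stratified Tate motives can be recovered from their perverse heart and from their Chow weight heart. The equivalence with the derived category of the perverse heart is obtained by taking one fiber for each stratum. The argument uses no tilting or projective objects, computes no extension groups, and works over every regular coherent coefficient ring.
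\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
To use sheaves on a flag variety in representation theory, one has to describe a triangulated category of sheaves by algebraic data. Two descriptions are common: as the derived category of perverse sheaves, and as the category of complexes of pure sheaves. Eberhardt--Scholbach introduced \emph{reduced motives}, a sheaf theory with integral coefficients, and established both descriptions for it \cite[Theorem 1.1]{ES}. The aim of this note is to prove their theorem by more elementary means.

\subsection{The two hearts}
Let $\iota\colon X^+=\bigsqcup X_w\to X$ be a Whitney--Tate stratification of an (ind-)scheme over a base $S$ by affine spaces $X_w\cong\A^{d_w}_S$. Let $\Lambda$ be a regular coherent ring. The category $\DTMr(X)^\comp$ of compact reduced stratified Tate motives has a perverse t-structure, with heart $\MTMr(X)^\comp$, and a Chow weight structure. Its \emph{standard} and \emph{costandard objects} are the twists of
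\[\Delta_w=\iota_{w!}\Lambda[d_w]\quad\text{and}\quad\nabla_w=\iota_{w*}\Lambda[d_w].\]

\begin{theorem}[Propositions \ref{realization}, \ref{weights} and \ref{duality}]\label{main}\
\begin{enumerate}
\item If all $\Delta_w$ and $\nabla_w$ are perverse, the realization functor of the perverse t-structure is an equivalence.
\item If $X$ admits affine-stratified resolutions, the weight complex functor is an equivalence.
\item If $X$ admits affine-stratified resolutions and $\iota_*$ is t-exact, the hypothesis of \textup{(1)} holds. Hence there are equivalences
\[\Db(\MTMr(X)^\comp)\xrightarrow{\ \sim\ }\DTMr(X)^\comp\xrightarrow{\ \sim\ }\Chb(\Ho(\DTMr(X)^{\comp,\wt=0})).\]
\end{enumerate}
\end{theorem}

Part (3) is \cite[Theorem 1.1]{ES} with two assumptions removed: $\Lambda$ need not be a principal ideal domain, and the Chow groups of $S$ may be arbitrary. Remark \ref{hypotheses} compares the hypotheses for the first arrow on its own.

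\subsection{Earlier work}
Statements such as (1) are usually proved by constructing generators without higher extensions. Beilinson--Ginzburg--Soergel \cite[\S\S3.2--3.3]{BGS} use projective objects. So does the recent proof of Bodzenta--Bondal \cite[Theorem 1.1]{BB} for exceptional sequences over a field, on which Cipriani--Woolf \cite{CW} build. There one forms iterated universal extensions and checks by induction that they have no higher extensions, that they generate, and that they define the given t-structure.

Eberhardt--Scholbach use tilting objects, following \cite{BBM}. This route requires the existence theorem \cite[Proposition B.3]{AR1}, which they apply over a principal ideal domain. It also requires the vanishing of all higher Yoneda extensions between tilting objects in the abelian category.

We replace these constructions by Lemma \ref{cover}. Given an object in non-positive perverse degrees, we make its restrictions to the strata free, one at a time, by passing to the fiber of a map to a $*$-pushforward. Applied to the fiber of a morphism $M\to N[n]$, this produces an epimorphism onto $M$ which kills the morphism. That proves (1).

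The criterion used in this last step goes back to \cite[3.1.16]{BBD} and underlies Beilinson's theorem \cite{Bei}. For its relation to stupid filtrations, see \cite[Appendix B]{Pos} and \cite{CHZ}. The iterated fiber is the construction by which truncations are glued in \cite[1.4.10]{BBD} and \cite[\S8.2]{Bon}. Here it gives a weight decomposition for the tilting weight structure mentioned in \cite[\S4.2]{ES}. Our contribution is the observation that this construction alone verifies the criterion.

Part (2) is the familiar purity argument for resolutions paved by affine spaces, cf.~\cite[\S4.4]{BGS}, \cite{JMW} and \cite[Theorem 4.5]{EK}. We read the necessary vanishing directly off the cells, and do not need to determine the weight heart.

\subsection{Comparison results}
For completeness, Section \ref{comparison} also derives the comparisons with other categories of mixed sheaves \cite[Theorem 1.2]{ES}. We use the usual d\'evissage by standard and costandard objects, for which we claim no novelty. That section plays no role in the proof of Theorem \ref{main}.

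\section{Recollections}

In this section, we collect the definitions needed to state Theorem \ref{main} and the general facts that we use.

\subsection{Categorical generalities}\label{generalities}
Let $\cC$ be a stable $\infty$-category. We write $\Hom$ for morphisms in its homotopy category $\Ho(\cC)$. An object is \emph{built from} a family of objects if it is a finite iterated extension of them. A family \emph{generates} $\cC$ if no proper thick subcategory contains it. By the five lemma, an exact functor is fully faithful if it is bijective on all $\Hom(M,N[i])$, where $M$ and $N$ run through two generating families. We call this \emph{d\'evissage}.

A bounded t-structure with heart $\cM$ has a \emph{realization functor} $\Db(\cM)\to\cC$. It is an equivalence if and only if every morphism $M\to N[n]$ with $M,N\in\cM$ and $n\ge2$ factors as
\begin{equation}\label{criterion}
M\to M_1[1]\to\dots\to M_{n-1}[n-1]\to N[n],\qquad M_i\in\cM.
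\end{equation}
See \cite[3.1.16--17]{BBD} or \cite[Lemma 2.1, Corollary 2.8]{CHZ}.

A bounded weight structure has an exact \emph{weight complex functor}
\[\cC\to\Chb(\Ho(\cC^{\wt=0})).\]
It restricts to the canonical functor on $\cC^{\wt=0}$ and is natural for weight exact functors \cite[\S3]{Sos}. The homotopy category of its target is the bounded homotopy category of complexes.

\subsection{Reduced motives}\label{reduced}

\begin{convention}
As in \cite{ES}, the base $S$ is connected, smooth and of finite type over a field or a Dedekind ring. Schemes are of finite type over $S$, and $\Lambda$ is a regular coherent ring. We abbreviate $\{n\}=(n)[2n]$.
\end{convention}

Let $\DM(Y)$ be the category of motives on $Y$ with coefficients in $\Lambda$, and let $\DTM(Y)$ be the localizing subcategory generated by the $\Lambda(n)$. Let $\grMod$ be the derived $\infty$-category of graded $\Lambda$-modules. By \cite[\S8]{Spi}, we have $\DTM(S)=\Mod_A(\grMod)$ for a commutative algebra $A$ with $A_0=\Lambda$ and $A_n=0$ for $n<0$. Using the augmentation $A\to\Lambda$, one defines
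\[\DMr(Y)=\DM(Y)\otimes_{\DTM(S)}\grMod,\]
and likewise $\DTMr(Y)$. The notation $\DMx$ stands for either theory.

The functors $f^*,f_*,f_!,f^!$ preserve colimits and are $\DTM(S)$-linear. They therefore pass to $\DMr$, along with their adjunctions, base change and localization sequences. They commute with the symmetric monoidal \emph{reduction functor} $\red\colon\DM\to\DMr$. See \cite[\S3]{ES} or \cite[\S2.1]{CHS} for this formalism.

Let $q$ be a surjective linear map of affine spaces of relative dimension $e$, and let $k$ be an immersion of smooth $S$-schemes of codimension $c$. Homotopy invariance and relative purity give
\begin{equation}\label{purity}
q_*\Lambda=\Lambda,\qquad q_!\Lambda=\Lambda\{-e\},\qquad k^!\Lambda=\Lambda\{-c\}.
\end{equation}
In particular, $\DTMr(\A^d_S)^\comp$ is the category of perfect complexes of graded $\Lambda$-modules. The Tate twist is the shift of the grading.

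\subsection{Stratified Tate motives}\label{stratified}
Let $X$ be an (ind-)scheme with strata $\iota_w\colon X_w\to X$. Except in \S\ref{theories}, we assume $X_w\cong\A^{d_w}_S$. Each closure $\overline X_w$ is a scheme and a finite union of strata. Write $v\le w$ if $X_v\subset\overline X_w$.

We assume that the stratification is \emph{Whitney--Tate}: each $\iota_v^*\iota_{w*}\Lambda$ is a compact Tate motive. (Compactness is part of the set-up of \cite[\S4.1]{ES}, where the $\iota_{w*}\Lambda(n)$ serve as compact generators.) Then the $\iota_{w!}\Lambda(n)$ and the $\iota_{w*}\Lambda(n)$ generate the same thick subcategory $\DTMx(X)^\comp$ of $\DMx(X)$. Its ind-completion is $\DTMx(X)$. The four functors attached to $\iota_w$ preserve compact Tate motives. Base change and localization give the following rules.
\begin{itemize}
\item[(a)] Both $\iota_w^*$ and $\iota_w^!$ are left inverse to $\iota_{w!}$ and to $\iota_{w*}$.
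\item[(b)] We have $\iota_v^*\iota_{w!}=\iota_v^!\iota_{w*}=0$ for $v\ne w$, and $\iota_v^*\iota_{w*}=0$ for $v\not\le w$.
\item[(c)] A motive $K$ supported on a finite closed union of strata is built from the $\iota_{w!}\iota_w^*K$, and also from the $\iota_{w*}\iota_w^!K$. Every compact motive has such a support.
\end{itemize}

From now on put $\cC=\DTMr(X)^\comp$ and $\cC_w=\DTMr(X_w)^\comp$. We give $\cC_w$ the standard t-structure, shifted so that $\Lambda[d_w]$ lies in the heart. The \emph{perverse t-structure} is obtained by gluing \cite[1.4.10]{BBD}:
\begin{align*}
\cC^{\le0}&=\{K\mid \iota_w^*K\in\cC_w^{\le0}\text{ for all }w\},\\
\cC^{\ge0}&=\{K\mid \iota_w^!K\in\cC_w^{\ge0}\text{ for all }w\}.
\end{align*}
Its heart is $\cM=\MTMr(X)^\comp$, whose objects we call \emph{perverse}.

The same formulas define the \emph{Chow weight structure} on $\DTMx(X)^\comp$ \cite[\S8.2]{Bon}. Here one starts from the weight structures on the strata whose hearts consist of the retracts of finite sums of the $\Lambda\{n\}$. All these structures are bounded.

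\section{Stratified mixed Tate motives}

In this section, we prove the three parts of Theorem \ref{main} in turn.

\subsection{Perverse t-structures}
Call an object of $\cC_w$ \emph{free} if it is a finite sum of objects $\Lambda(n)[d_w]$. Any $L\in\cC_w^{\le0}$ is represented by a bounded complex of finitely generated projective graded modules in degrees $\le-d_w$. This has two consequences.

First, a choice of homogeneous generators for the cohomology of $L$ in degree $-d_w$ gives a fiber sequence
\begin{equation}\label{generators}
F\to L\to R\qquad\text{with $F$ free and }R\in\cC_w^{\le-1}.
\end{equation}
Second, $\iota_{w*}L$ is built from retracts of finite sums of objects $\nabla_w(n)[i]$ with $i\ge0$. So $\iota_{w*}$ is right t-exact if $\nabla_w$ is perverse.

\begin{lemma}\label{cover}
Suppose that all $\nabla_w$ are perverse. For every $K\in\cC^{\le0}$ there is a morphism $P\to K$ in $\cC$, with cofiber in $\cC^{\le-1}$, such that all $\iota_w^*P$ are free.
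\end{lemma}

\begin{proof}
Fix a stratum $X_w$ and choose a sequence \eqref{generators} for $L=\iota_w^*K$. By adjunction we can form
\[K'=\fib(K\to\iota_{w*}R).\]
The cofiber $\iota_{w*}R$ of $K'\to K$ lies in $\cC^{\le-1}$, so $K'$ again lies in $\cC^{\le0}$. By (a) and (b),
\[\iota_w^*K'=F,\qquad\iota_v^*K'=\iota_v^*K\quad\text{for }v\not\le w.\]

Now choose a finite closed union of strata supporting $K$. Perform the replacement $K\rightsquigarrow K'$ once for each of these strata, treating $w$ before $v$ whenever $v<w$. Each step makes one restriction free. It changes neither the restrictions treated earlier nor the zero restrictions outside the union. Let $P$ be the final object. The cofiber of $P\to K$ is built from the cofibers of the individual steps, so it lies in $\cC^{\le-1}$.
\end{proof}

\begin{proposition}\label{realization}
If all $\Delta_w$ and $\nabla_w$ are perverse, the realization functor $\Db(\cM)\to\cC$ is an equivalence.
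\end{proposition}

\begin{proof}
Let $f\colon M\to N[n]$ with $M,N\in\cM$ and $n\ge2$. Then $K=\fib(f)$ lies in $\cC^{\le0}$. Choose $P\to K$ as in Lemma \ref{cover}. By (c), $P$ is built from standard objects and hence is perverse.

Let $g$ be the composite $P\to K\to M$. Its cofiber is built from $N[n]$ and the cofiber of $P\to K$, so it lies in $\cC^{\le-1}$. Thus $g$ is an epimorphism in $\cM$, with cofiber $M_1[1]$ for $M_1=\ker g$. Since $fg=0$, the morphism $f$ factors as $M\to M_1[1]\to N[n]$. Induction on $n$, applied to $M_1\to N[n-1]$, gives a factorization \eqref{criterion}.
\end{proof}

\begin{example}
Let $X=\mathbf P^1$ with strata $j\colon\A^1\to X$ and $i\colon\{\infty\}\to X$. For $K=\Lambda[1]$, we may take $F=0$ at infinity and obtain the epimorphism $j_!\Lambda[1]\to\Lambda[1]$. For $K=j_*\Lambda[1]$, we have $i^*K=\Lambda[1]\oplus\Lambda(-1)$. Taking $F=\Lambda(-1)$ gives an extension $0\to i_*\Lambda\to P\to K\to0$.
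\end{example}

\subsection{Weight structures}

\begin{definition}[{\cite[\S4.1]{ES}}]
We say that $X$ \emph{admits affine-stratified resolutions} if for every $w$ there is a proper map $\pi_w\colon Y_w\to\overline X_w$ with the following properties. The scheme $Y_w$ is smooth over $S$, and $\pi_w$ is an isomorphism over $X_w$. Moreover, $Y_w$ is stratified by affine spaces, each of which maps to a stratum of $X$ by a surjective linear map.
\end{definition}

In this situation put $E_w=\pi_{w!}\Lambda=\pi_{w*}\Lambda$, regarded as an object of $\DMx(X)$. Call a motive \emph{$*$-even} if it is built from objects $\iota_{v!}\Lambda\{n\}$, and \emph{$!$-even} if it is built from objects $\iota_{v*}\Lambda\{n\}$.

\begin{lemma}\label{cells}
The objects $E_w\{n\}$ are $*$-even and $!$-even. They have weight zero and generate $\DTMx(X)^\comp$.
\end{lemma}

\begin{proof}
By localization, the unit on $Y_w$ is built from the $k_!\Lambda$, and also from the $k_*k^!\Lambda$, where $k$ runs through the inclusions of the strata of $Y_w$. Write $\pi_wk=\iota_vq$ with $q$ surjective linear. By \eqref{purity},
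\[\pi_{w!}k_!\Lambda=\iota_{v!}\Lambda\{-e\},\qquad\pi_{w*}k_*k^!\Lambda=\iota_{v*}\Lambda\{-c\}.\]
So $E_w$ is even in both senses. By (a) and (b), all $\iota_v^*E_w$ and $\iota_v^!E_w$ have weight zero, and hence so does $E_w$.

Exactly one stratum of $Y_w$ lies over $X_w$, and it contributes $\iota_{w!}\Lambda$. All others have $v<w$. By induction on $w$, the thick subcategory generated by the $E_v\{n\}$ contains every $\iota_{w!}\Lambda(n)$.
\end{proof}

\begin{proposition}\label{weights}
If $X$ admits affine-stratified resolutions, the weight complex functor $\cC\to\Chb(\Ho(\cC^{\wt=0}))$ is an equivalence.
\end{proposition}

\begin{proof}
By adjunction and (b), the group $\Hom_\cC(\iota_{v!}\Lambda,\iota_{w*}\Lambda\{n\}[i])$ vanishes for $v\ne w$. For $v=w$, it equals $\Hom_{\grMod}(\Lambda,\Lambda(n)[2n+i])$, which vanishes unless $n=i=0$. Lemma \ref{cells} therefore gives
\[\Hom_\cC(E_v\{m\},E_w\{n\}[i])=0\qquad\text{for }i\ne0.\]
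The same vanishing holds in the target, where these objects are complexes concentrated in degree zero. For $i=0$, the functor is bijective on these groups by definition. By d\'evissage it is fully faithful. Its essential image is a stable subcategory containing all complexes concentrated in degree zero, so it is essentially surjective.
\end{proof}

\subsection{Duality}
If $\iota_*$ is t-exact, all $\nabla_w$ are perverse. The next statement therefore completes the proof of Theorem \ref{main}.

\begin{proposition}\label{duality}
Suppose that $X$ admits affine-stratified resolutions. If $\nabla_w$ is perverse, then so is $\Delta_w$.
\end{proposition}

\begin{proof}
We may replace $X$ by the scheme $\overline X_w$. We first work in $\DM$. For $p\colon Y\to S$, put $\omega_Y=p^!\Lambda$ and $\DD=\underline{\Hom}(-,\omega_Y)$. The projection formula gives $\DD f_!=f_*\DD$ and $f^!\DD=\DD f^*$. For a proper map $\pi\colon Y\to X$, the first formula identifies the biduality map of $\pi_*M$ with $\pi_*$ of the biduality map $M\to\DD\DD M$. Indeed, both are adjoint to the pairing
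\[\pi_*M\otimes\pi_*\DD M\to\pi_*\omega_Y\to\omega_X.\]

On the smooth scheme $Y_v$, the object $\omega_{Y_v}$ is invertible, so $\Lambda$ is reflexive. Hence all $E_v\{n\}$ are reflexive. Reflexive objects form a thick subcategory, so $\Delta_w$ is reflexive by Lemma \ref{cells}. Since $\DD\Delta_w=\nabla_w(d_w)$ and compact Tate motives on $X_v$ are dualizable, we obtain
\[\iota_v^!\Delta_w=\iota_v^!\DD(\nabla_w(d_w))=(\iota_v^*\nabla_w)^\vee(d_v-d_w)[2d_v].\]

Reduction preserves duals, so the outer terms also agree in $\cC_v$. There $\iota_v^*\nabla_w$ is a perfect complex in degrees $\le-d_v$. Hence $\iota_v^!\Delta_w$ lies in degrees $\ge-d_v$, which means that $\Delta_w\in\cC^{\ge0}$. Finally, $\Delta_w\in\cC^{\le0}$ by (a) and (b).
\end{proof}

\begin{remark}\label{hypotheses}
In \cite[\S4.2]{ES}, the realization functor is also treated on its own, without resolutions. The text there requires the standard and costandard objects to lie in the heart, although the formal statement records only the t-exactness of $\iota_*$. The proof uses both requirements, since $\Delta_w$ occurs in a filtration of a tilting object inside the heart. Thus Proposition \ref{realization} applies whenever that argument does.

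In Proposition \ref{duality}, resolutions serve only to show that $\Delta_w$ is reflexive. They can be omitted wherever Verdier biduality holds for compact motives. With integral coefficients, biduality is not known in general \cite[\S2.1.1]{CHS}. We do not claim that the perversity of $\nabla_w$ implies that of $\Delta_w$ when neither resolutions nor biduality are available.
\end{remark}

\section{Comparison results}\label{comparison}

In this section, we recover the comparisons in \cite[Theorem 1.2]{ES}. As there, the other sheaf theories and the realization functors from $\DM$ to them are taken from the literature.

\subsection{Pure motives and parity sheaves}
Suppose for the moment that $S=\Spec\mathbf C$ and that $\Lambda$ is a principal ideal domain. Define $*$-even and $!$-even complexes on $X^{\mathrm{an}}$ as above, with $\{n\}=[2n]$. Let $\Par$ be the additive category of complexes having both properties. These are the even parity complexes of \cite{JMW}. Betti realization commutes with the four functors on compact motives \cite{Ayo}.

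\begin{proposition}
Suppose that $X$ admits affine-stratified resolutions and that $\CH^n(S,\Lambda)=0$ for $n>0$.
\begin{enumerate}
\item Reduction induces an equivalence $\Ho(\DTM(X)^{\comp,\wt=0})\cong\Ho(\cC^{\wt=0})$. Hence $\red$ is identified with the weight complex functor of $\DTM(X)^\comp$.
\item If $S=\Spec\mathbf C$ and $\Lambda$ is a principal ideal domain, Betti realization induces an equivalence $\Ho(\DTM(X)^{\comp,\wt=0})\cong\Par$. Hence $\cC$ is equivalent to $\Chb(\Par)$, the version of the mixed category of \cite{AR2} used in \cite{ES}.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ be either functor. We claim that for $*$-even $M$ and $!$-even $N$,
\[\Hom(M,N)\xrightarrow{\ \sim\ }\Hom(GM,GN)\quad\text{and}\quad\Hom(GM,GN[-1])=0.\]
For $M=\iota_{v!}\Lambda\{m\}$ and $N=\iota_{w*}\Lambda\{n\}$ this follows by adjunction. Both groups in the first formula are then $\Lambda$ if $(v,m)=(w,n)$, and zero otherwise. Moreover, $\Hom(M,N[1])=0$ for all $*$-even $M$ and $!$-even $N$, because $\mathrm H^{2n+1}(S,\Lambda(n))=0$. An extension in either variable thus gives a right exact sequence of $\Hom$-groups before applying $G$, and a left exact one afterwards. The claim follows by induction and the snake lemma.

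If a generating family lies in the heart of a weight structure, the heart consists of the retracts of finite sums of its members \cite[Theorem 4.3.2, Proposition 5.2.2]{Bon}. By Lemma \ref{cells}, $G$ is therefore fully faithful on $\Ho(\DTM(X)^{\comp,\wt=0})$. This category is idempotent complete, so reduction is essentially surjective as well.

For essential surjectivity in (2), we show that any morphism $f\colon M\to N$ from a $*$-even to a $!$-even complex factors through a finite sum of objects $GE_w[2n]$. It then suffices to apply this to the identity of an object of $\Par$.

We use induction on a finite closed union of strata supporting $M$ and $N$. Let $j$ be the inclusion of an open stratum $X_w$ in this union, and $i$ that of its complement. By evenness, the last term in the exact sequence
\[\Hom(i^*M,i^!N)\to\Hom(M,N)\to\Hom(j^*M,j^*N)\to\Hom(i^*M,i^!N[1])\]
vanishes. Choose a sum $E$ of even shifts of $GE_w$ with $j^*E\cong j^*M$. The same sequence for $(M,E)$ and $(E,N)$ gives $a\colon M\to E$ and $b\colon E\to N$ with $j^*(f-ba)=0$. So $f-ba$ factors through a morphism $i_*i^*M\to i_*i^!N$, to which the induction hypothesis applies.

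The remaining assertions follow from Proposition \ref{weights} and the naturality of the weight complex functor.
\end{proof}

\subsection{Sheaf theories without extensions of Tate objects}\label{theories}
We now allow Whitney--Tate stratifications with strata $\A^d_S\times\mathbf G_{\mathrm m}^e$.

By a \emph{sheaf theory} we mean presentable stable symmetric monoidal categories $\cT(Y)$ with a six functor formalism, in which the units are compact and $f_!$ preserves compact objects. We also require colimit-preserving symmetric monoidal functors $\rho\colon\DM(Y)\to\cT(Y)$ that are natural for $f^*$ and commute with $f_!$ and $f_*$ on compact objects. Let $\cT_{\mathrm{Tate}}(X)$ be the localizing subcategory generated by the $\iota_{w!}\Lambda(n)$.

\begin{proposition}\label{theory}
Suppose that $\Hom_{\cT(S)}(\Lambda,\Lambda(n)[i])$ is $\Lambda\cdot\mathrm{id}\cong\Lambda$ for $n=i=0$, and zero otherwise. Then $\rho$ induces an equivalence $\DTMr(X)\cong\cT_{\mathrm{Tate}}(X)$.
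\end{proposition}

\begin{proof}
Passing to a colimit, we may assume that $X$ is a scheme. The composite $\grMod\to\DTM(S)\to\cT_{\mathrm{Tate}}(S)$ is an equivalence, as one checks on the compact generators $\Lambda(n)$. So $\rho|_{\DTM(S)}$ is extension of scalars along an algebra map $A\to\Lambda$ \cite[Corollary 4.8.5.21]{Lur}. As observed in \cite[\S5.2]{ES}, this map must be the augmentation. Indeed, on non-negatively graded objects, taking the part of degree zero is a symmetric monoidal left adjoint to the inclusion of degree zero, and $A_0=\Lambda$. Hence $\rho$ factors through functors $\DMr(Y)\to\cT(Y)$, naturally for $f^*$.

Consider $\Hom(\iota_{v!}\Lambda,\iota_{w*}\Lambda(n)[i])$ in $\DMr(X)$ and in $\cT(X)$. For $v\ne w$, it vanishes in both. For $v=w$, it is $\Hom(\Lambda,p_*\Lambda(n)[i])$ in both, where $p\colon X_w\to S$. Since $p_*\Lambda$ is a finite sum of shifted Tate twists, our functor is bijective on this group. By d\'evissage, it is fully faithful on $\DTMr(X)^\comp$. It sends the $\iota_{w!}\Lambda(n)$ to compact generators of $\cT_{\mathrm{Tate}}(X)$, so it is an equivalence.
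\end{proof}

\begin{example}
Proposition \ref{theory} gives the three remaining comparisons.
\begin{enumerate}
\item For $S=\Spec\mathbf F_{p^n}$ and $\Lambda=\mathbf Q$ or $\mathbf F_p$, take $\cT=\DM$. The hypothesis holds by results of Quillen and Geisser--Levine; for the latter case see \cite[Corollary 2.53]{EK}.
\item For $S=\Spec\mathbf C$ and $\Lambda=\mathbf C$, take the semisimplified Hodge motives of \cite{SW}. The hypothesis is the grading condition established there. For the compatibility of $\rho$ with pushforwards, see \cite[Theorem 4.4.25]{CD}.
\item For $S=\Spec\mathbf F_q$ and $\Lambda=\overline{\mathbf Q}_\ell$, take the graded sheaves of \cite{HL}. Here $\rho$ is the $\ell$-adic realization \cite[\S7.2]{CDet}, followed by the passage from mixed to graded sheaves. The category $\cT(S)$ consists of complexes of graded vector spaces, and the $\Lambda(n)$ lie in distinct graded degrees.
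\end{enumerate}
\end{example}

\end{document}
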